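\documentclass[reprint,amsmath,amssymb,onecolumn,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{The constrained TAP free energy to all orders:\\ following and losing states in mixed spherical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the metastable states of mixed spherical $p$-spin models respond to a change of temperature. For this purpose Barbier and Cugliandolo introduced a free energy at fixed overlap with a Thouless-Anderson-Palmer (TAP) state and expanded it to second order in the inverse temperature.
First, we prove that no stable TAP state of a mixed model can be followed by a rescaling.
Second, we compute the constrained free energy exactly, at all temperatures, together with the annealed complexity as a function of the extra parameter $\Delta H$ on which it depends. For equilibrium references we determine $\Delta H$ and prove that the stationary points and values coincide with those of the Franz-Parisi potential.
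Third, we determine when these functions have a well. There is none, at any temperature, if the reference temperature $T'$ exceeds the dynamical one $T_d$. For $T'$ just below $T_d$ we find two behaviours. In a class of mixtures that contains the $3+4$ model, the well disappears on cooling at a temperature $T_c$ with $T_d-T_c\propto(T_d-T')^{1/4}$. In another class it exists at every lower temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The metastable states of the pure spherical $p$-spin model~\cite{CS} are unusually simple. Its Hamiltonian is homogeneous, so a solution of the Thouless-Anderson-Palmer (TAP) equations~\cite{TAP} at one temperature gives a solution at another one after a rescaling~\cite{KPV}.

This property is lost when the Hamiltonian is a sum of several monomials. States then cross and split~\cite{BFP,Capone}, and some of them vanish on cooling~\cite{Sun}. The usual tool to study these effects is the Franz-Parisi (FP) potential~\cite{FP}, the free energy at fixed overlap with an equilibrium configuration.

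Barbier and Cugliandolo~\cite{BC} proposed to use an individual TAP state as the reference. They computed the resulting free energy up to terms $O(\beta^3)$, and found that it involves a new parameter $\Delta H$ of the reference. The size of the neglected terms was left open. So were the number of states with given $\Delta H$, the values that this parameter takes, and the relation with the FP potential.

In this paper we obtain the constrained free energy to all orders and address these questions (Theorems~\ref{t:count}--\ref{t:match}). We also extend the non-homothetic behaviour observed in Ref.~\cite{BC} to all states of all mixtures (Theorem~\ref{t:chaos}). We then use the exact expression to decide when a state leaves a well in the free energy at another temperature (Theorems~\ref{t:threshold} and~\ref{t:fate}). This proves the vanishing of states found in Ref.~\cite{Sun} and gives its critical law. It also shows that there are mixtures in which the phenomenon does not occur. No replica Ansatz is used: the proofs rely on the Crisanti-Sommers formula, which is a theorem.

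Section~\ref{s:model} defines the model and reviews earlier work. Section~\ref{s:chaos} treats temperature chaos. The constrained free energy is derived in Sec.~\ref{s:free} and applied to TAP references in Sec.~\ref{s:mixed}. Section~\ref{s:loss} deals with the loss of states, and Sec.~\ref{s:concl} lists what remains open. Four appendices contain the standard tools and the longer proofs.

\section{The model}
\label{s:model}

\subsection{Definitions}

The spins $s\in\mathbb R^N$ satisfy $|s|^2=N$. Given degrees $3\le p_1<\dots<p_k$ and weights $a_p>0$, the Hamiltonian is
\begin{equation}
H=\sum_pH_p,\qquad H_p(s)=-\frac{\sqrt{a_p}}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^NJ_{i_1\dots i_p}s_{i_1}\cdots s_{i_p},
\end{equation}
with independent standard Gaussian couplings. Then $\E[H(s)H(s')]=N\nu(s\cdot s'/N)$ with $\nu(t)=\sum_pa_pt^p$. We sum over all indices so that the model is rotationally invariant. The case of Ref.~\cite{BC} corresponds to $k=2$ and $a_p=J_p^2/2$. Unless stated otherwise the model is mixed, $k\ge2$.

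For $|m|^2=Nq<N$ the TAP free energy is given by
\begin{equation}
-\frac{\beta F_{\rm TAP}}N=-\frac{\beta H(m)}N+f^0_\beta(q),\qquad
f^0_\beta(q)=\frac12\ln(1-q)+\frac{\beta^2}2\big[\nu(1)-\nu(q)-(1-q)\nu'(q)\big].
\end{equation}
A TAP state is a stationary point $m\ne0$, that is, a solution of
\begin{equation}
-\nabla H(m)=\mu\,m,\qquad \mu=\frac1Y+\nu''(q)Y,\qquad Y=\beta(1-q).
\label{e:tap}
\end{equation}
We call it stable if it obeys Plefka's condition $\nu''(q)Y^2\le1$. Two functions will appear often:
\begin{equation}
B(t)=\frac{t}{(1-t)\nu'(t)},\qquad \ell(t)=\nu''(t)^{-1/2}.
\end{equation}
The dynamical temperature $T_d=1/\beta_d$ is defined by $\beta_d^2=\min_{(0,1)}B$. At any minimiser $q_d$ one has $\ell(q_d)=\beta_d(1-q_d)$. The static value $\beta_s$ is the largest $\beta$ such that $\beta^2\nu(t)+t+\ln(1-t)\le0$ on $[0,1)$.

The reference is prepared at $T'=1/\beta'$ and the constrained system is at $T=1/\beta$. ``With overwhelming probability'' means with probability at least $1-e^{-cN}$, for some $c>0$ and all large $N$.

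\subsection{Background}

Barrat, Franz and Parisi~\cite{BFP} computed the FP potential of the mixed model with replicas. They found that a state followed from $T'\in(T_s,T_d)$ can break replica symmetry at a temperature $T_{\rm RSB}(T')$. Capone {\it et al.}~\cite{Capone} studied the corresponding dynamics.

Sun {\it et al.}~\cite{Sun} solved the replica equations of the $3+4$ model numerically. They discovered that, for $T'$ close to $T_d$, the secondary minimum disappears at low temperature, and checked that further steps of symmetry breaking do not restore it in that model. They expected the same in other two-term models with a one-step phase, and asked what happens when the symmetry is fully broken. Theirs is the closest earlier work to Sec.~\ref{s:loss}. Folena {\it et al.}~\cite{Folena} later observed that the dynamics can remember initial conditions prepared even above $T_d$.

Several works consider the dependence on the reference. Rizzo and Yoshino~\cite{RY} counted TAP states according to their entropy, and Franz and Rocchi~\cite{FR} studied large deviations of the FP potential. Kent-Dobias~\cite{KD} computed with replicas a zero-temperature potential around a stationary point of given energy and stability. To our knowledge, none of them resolves the states according to $\Delta H$.

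On the rigorous side, the free energy of a slice of the sphere, called $f_\beta$ below, is Subag's generalised TAP correction~\cite{Subag}. Ben Arous, Subag and Zeitouni~\cite{BSZ} combined it, in its replica symmetric form, with the Kac-Rice formula to describe nearly pure models at very low temperature. They proved chaos for the equilibrium states of these models, and Chen and Panchenko~\cite{CP} did so for a class of generic even ones. Dembo and Subag~\cite{DS} justified the variational expression of the FP potential by Gaussian conditioning. Planting has been used for related purposes in Refs.~\cite{KZ,EMS}. We borrow all these techniques, and we do not claim Eq.~(\ref{e:FP}) below as new.

\section{Temperature chaos}
\label{s:chaos}

In Ref.~\cite{BC} a state is called chaotic if a change of temperature does more than rescale its magnetisations. This was checked numerically for the equilibrium states of the $3+4$ model. In fact it holds for every state.

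\begin{theorem}\label{t:chaos}
Let $d=p_2-p_1$. There is $c>0$ such that, with overwhelming probability, any two TAP states $m,\tilde m$, at any two temperatures, make an angle
\begin{equation}
\angle(m,\tilde m)\ge c\,|q^{d/2}-\tilde q^{\,d/2}| ,
\end{equation}
where $q,\tilde q$ are their self-overlaps. In particular, two stable states at different temperatures are never related by a positive rescaling.
\end{theorem}

\begin{proof}
For $|n|^2=N$ let $g_p(n)$ be the part of $\nabla H_p(n)$ orthogonal to $n$, and write $g[w](n)=\sum_pw_pg_p(n)$ for $w\in\mathbb R^k$. We claim that for small $\kappa>0$, with overwhelming probability,
\begin{equation}
\max\big(|g[w](n)|,|g[w'](n)|\big)\ge\kappa\sqrt N
\label{e:two}
\end{equation}
for all $n$ and all orthonormal pairs $w,w'$.

By App.~\ref{a:tools} we may assume that the $g_p$ are $C$-Lipschitz and bounded by $C\sqrt N$. A violation of Eq.~(\ref{e:two}) then gives a violation, with $C'\kappa$ in place of $\kappa$, on a net. The net consists of at most $(3/\kappa)^N$ points $n$ and a number of pairs independent of $N$. At each element, $(g[w],g[w'])$ is a Gaussian vector of dimension $2N-2$ with covariance bounded below. The violation therefore has probability at most $(C''\kappa)^{2N-2}$, and the union bound proves the claim.

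Now write $m=\sqrt q\,n$ and $w(q)=(q^{(p-p_1)/2})_p=(1,q^{d/2},\dots)$. Equation~(\ref{e:tap}) gives $g[w(q)](n)=0$. The same equation for $\tilde m$ and the Lipschitz bound give $|g[w(\tilde q)](n)|\le C\sqrt N\,\angle(m,\tilde m)$. The component of $w(\tilde q)$ orthogonal to $w(q)$ has norm at least $|q^{d/2}-\tilde q^{\,d/2}|/\sqrt k$. The bound follows from Eq.~(\ref{e:two}) applied to the orthonormalised pair.

Finally, a vanishing angle forces $m=\tilde m$ and hence $\mu=\tilde\mu$. Under Plefka's condition $\mu$ and $q$ determine $Y$, and thus the temperature.
\end{proof}

\section{The constrained free energy density}
\label{s:free}

\subsection{Definition and reduction to a slice}

Take a reference $v$ with $|v|^2=Nq_v$ and impose $s\cdot v=Nu$ (the overlap $u$ is called $q_o$ in Ref.~\cite{BC}). Put $\alpha=u/q_v$ and $r=\alpha^2q_v<1$. The allowed configurations are $s=\alpha v+\tau$ with $\tau\perp v$ and $|\tau|^2=N(1-r)$. We define
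\begin{equation}
\phi_N(\beta,u,v)=\frac12\ln(1-r)+\frac1N\ln\big\langle e^{-\beta H(\alpha v+\tau)}\big\rangle_\tau ,
\end{equation}
where $\langle\cdot\rangle_\tau$ is the uniform average. The first term is the entropy of the slice, and the constrained free energy density is $-\phi_N/\beta$.

Let $e_p=H_p(v)/N$ and let $g_p$ be the part of $\nabla H_p(v)$ orthogonal to $v$. By homogeneity,
\begin{equation}
H(\alpha v+\tau)=N\sum_p\alpha^pe_p+\Big(\sum_p\alpha^{p-1}g_p\Big)\cdot\tau+\sum_p\sum_{j=2}^p\alpha^{p-j}H_{p,j}(\tau),
\label{e:split}
\end{equation}
with $H_{p,j}$ homogeneous of degree $j$. For fixed $v$, the binomial expansion of the covariance shows that all the $e_p$, $g_p$ and $H_{p,j}$ are independent. The variance of $e_p$ is $a_pq_v^p/N$ and that of each component of $g_p$ is $V_p=pa_pq_v^{p-1}$. The last term in Eq.~(\ref{e:split}) has covariance $N[\nu(r+t)-\nu(r)-t\nu'(r)]$ for $\tau\cdot\tau'=Nt$.

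Given the $e_p$ and $g_p$, the slice is thus a spherical model in a field of squared strength
\begin{equation}
h^2(\alpha)=\sum_{p,p'}\alpha^{p+p'-2}\,\Gamma_{pp'},\qquad \Gamma_{pp'}=\frac{g_p\cdot g_{p'}}N .
\end{equation}
Its free energy is known~\cite{Tal,Chen}. Let $x$ be a distribution function on $[r,1]$ with $x(\hat q)=1$ for some $\hat q<1$, and let $\hat x(t)=\int_t^1x$. Define
\begin{equation}
\cP_\beta(r,h^2)=\min_x\frac12\Big\{\beta^2\!\int_r^1\![h^2+\nu'(t)-\nu'(r)]\,x(t)\,dt+\int_r^{\hat q}\!\frac{dt}{\hat x(t)}+\ln(1-\hat q)\Big\}.
\label{e:CS}
\end{equation}
The conditional mean of $\phi_N$ converges to
\begin{equation}
\phi(\beta,\alpha;\theta)=-\beta\sum_p\alpha^pe_p+\cP_\beta\big(\alpha^2q_v,h^2(\alpha)\big),\qquad\theta=(q_v,e,\Gamma).
\label{e:phi}
\end{equation}
Let ${\cal K}$ be a compact set of values of $(\beta,\alpha)$ with $0<\beta\le\beta_0$ and $r<1$. Gaussian concentration (App.~\ref{a:tools}) gives, uniformly for $\theta$ in compact sets,
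\begin{equation}
\PP\Big(\sup_{\cal K}|\phi_N-\phi|>\varepsilon\,\Big|\,e,g\Big)\le\exp\Big[-\frac{N\varepsilon^2}{2\beta_0^2\nu(1)}+o(N)\Big].
\label{e:conc}
\end{equation}
A TAP reference depends on the disorder. We deal with this in Sec.~\ref{s:mixed}.

\subsection{Solution of the variational problem}

The minimiser in Eq.~(\ref{e:CS}) is unique. It is characterised~\cite{Tal,JT} by the condition that the measure $dx$ be carried by the maximisers on $[r,1)$ of the function $G$ defined by
\begin{equation}
G(r)=0,\qquad G'(t)=\beta^2[h^2+\nu'(t)-\nu'(r)]-\int_r^t\frac{ds}{\hat x(s)^2}.
\label{e:G}
\end{equation}

We first take $h=0$ and $r=q$. Denote the minimiser by $x_q$ and the function~(\ref{e:G}) by $G_q$, and set
\begin{equation}
f_\beta(q)=\cP_\beta(q,0),\qquad Y_\beta(q)=\beta\hat x_q(q)\le\beta(1-q).
\end{equation}
Both are continuous (App.~\ref{a:tools}). If $x_q\equiv1$, the replica symmetric case, they reduce to $f_\beta^0(q)$ and $\beta(1-q)$.

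The point $q$ belongs to the support of $dx_q$. Otherwise $G_q'$ would be strictly convex between $q$ and the lowest point of the support, and would vanish at both ends. That point would then not be a maximiser. Hence $G_q\le0$, so that $G_q''(q)\le0$, which reads
\begin{equation}
Y_\beta(q)\le\ell(q).
\label{e:plefka}
\end{equation}

For general $h$ consider, on $[r,1)$,
\begin{equation}
D(q)=q-r-[h^2+\nu'(q)-\nu'(r)]\,Y_\beta(q)^2 .
\label{e:D}
\end{equation}
Since $D(r)\le0<D(1^-)$, this function has a zero $q$. Take $x=0$ on $[r,q)$ and $x=x_q$ on $[q,1]$. On $[r,q]$ the function $G'$ is convex. It vanishes at $q$ because $D(q)=0$, and its slope there is non-positive by Eq.~(\ref{e:plefka}). Thus $G'\ge0$ on $[r,q]$, while $G'=G_q'$ on $[q,1)$. This $x$ is therefore the minimiser.

It follows that the zero of $D$ is unique and depends continuously on the parameters. Moreover $D$ is negative before it and positive after it. Inserting $x$ in Eq.~(\ref{e:CS}) gives
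\begin{equation}
\cP_\beta(r,h^2)=f_\beta(q)+\frac{\beta\,(q-r)}{Y_\beta(q)},\qquad D(q)=0 .
\label{e:exact}
\end{equation}
Equations~(\ref{e:phi}) and~(\ref{e:exact}) are the exact constrained free energy.

We also need its derivative. For $h>0$ one has $q>r$, so the same $x$ is admissible for nearby parameters. At fixed $x$, the functional is affine in $r$ and in $h^2-\nu'(r)$. Using each of two nearby minimisers as a trial function for the other problem, and the continuity of $q$, we get
\begin{equation}
d\cP_\beta=\frac\beta2\Big\{Y\,d\big[h^2-\nu'(r)\big]-\frac{dr}Y\Big\},\qquad Y=Y_\beta(q).
\label{e:dP}
\end{equation}

\subsection{The high temperature expansion and the pure model}

Let $v=m$ be a TAP state and write $q_v=q_\sigma$. Then $\sum_pg_p=0$. For $k=2$ this leaves one parameter, $\Delta=|g_{p_2}|^2/N$, and
\begin{equation}
h^2(\alpha)=(\alpha^{p_2-1}-\alpha^{p_1-1})^2\,\Delta .
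\end{equation}
The squared transverse gradient $N\Delta$ is the quantity $\Delta H_{p_2}$ of Ref.~\cite{BC}. For small $\beta$ the slice is replica symmetric, and $q-r=\beta^2(1-r)^2h^2+O(\beta^4)$. Integrating Eq.~(\ref{e:dP}) in $h^2$,
\begin{equation}
\phi=-\frac{\beta F_{\rm TAP}(\alpha m)}N+\frac{\beta^2}2(1-r)h^2-\frac{\beta^4}4(1-r)^2h^4+O(\beta^6).
\end{equation}
The first two terms are the result of Ref.~\cite{BC}. The third shows that the terms neglected there are extensive.

In the pure model $h=0$, and $\phi=-\beta H(\alpha m)/N+f_\beta(r)$. This equals $-\beta F_{\rm TAP}(\alpha m)/N$ exactly when $x_r\equiv1$. The identification of the two free energies made in Ref.~\cite{BC} therefore needs this condition, which fails for instance at small overlap when $T<T_s$.

\section{Application to the mixed model}
\label{s:mixed}

\subsection{Complexity and free energy of the TAP references}

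The parameters $\theta=(q,e,\Gamma)$ of a TAP state at $\beta'$ obey $\sum_ppe_p=-q\mu$ and $\sum_{p'}\Gamma_{pp'}=0$. Let $\delta_1,\dots,\delta_{k-1}$ be the eigenvalues of the matrix $\Gamma_{pp'}/\sqrt{V_pV_{p'}}$ on the orthogonal complement of its null vector $(\sqrt{V_p})_p$. With $\bar Y=\min\{\beta'(1-q),\,\ell(q)^2/[\beta'(1-q)]\}$, define
\begin{equation}
\Sigma(\theta)=\frac12\Big[1+\ln\frac q{\nu'(q)\bar Y^2}+\nu''(q)\bar Y^2-\sum_p\frac{e_p^2}{a_pq^p}\Big]-\frac12\sum_{j=1}^{k-1}(\delta_j-1-\ln\delta_j).
\label{e:Sigma}
\end{equation}

\begin{theorem}\label{t:count}
Let $\Theta$ be a compact set of admissible parameters with $0<q<1$. Let ${\cal N}$ be the number of TAP states at $\beta'$ with $\theta(m)\in\Theta$. Let ${\cal N}_\varepsilon$ be the number of those for which $|\phi_N(\beta,\alpha q,m)-\phi(\beta,\alpha;\theta(m))|>\varepsilon$ somewhere on ${\cal K}$. Then
\begin{equation}
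\limsup_{N\to\infty}\frac{\ln\E{\cal N}}N\le\max_\Theta\Sigma,\qquad
\limsup_{N\to\infty}\frac{\ln\E{\cal N}_\varepsilon}N\le\max_\Theta\Sigma-\frac{\varepsilon^2}{2\beta_0^2\nu(1)} .
\end{equation}
If $\Theta$ is the closure of its relative interior, $N^{-1}\ln\E{\cal N}$ converges to $\max_\Theta\Sigma$.
\end{theorem}

The proof is in App.~\ref{a:count}. For $k=2$ there is a single eigenvalue, $\delta=\Delta\,(1/V_{p_1}+1/V_{p_2})$. By Eq.~(\ref{e:dP}), $\phi$ is strictly increasing in $\Delta$ for $\alpha>0$, $\alpha\neq1$, so this parameter does distinguish between references.

\subsection{Equilibrium references}

Let $\beta_d<\beta'\le\beta_s$. Call $q_*$ the largest root of $B(q)=\beta'^2$ and put $Y_*=\beta'(1-q_*)$. We assume that
\begin{equation}
\omega=\nu''(q_*)Y_*^2<1 .
\end{equation}
This excludes only the finitely many $\beta'$ for which $B'(q_*)=0$. Define $\theta_*=(q_*,e^*,\Gamma^*)$ by
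\begin{equation}
e_p^*=-\beta'a_p\big[q_*^p+p(1-q_*)q_*^{p-1}\big],\qquad
\Gamma^*_{pp'}=V_p\,\delta_{pp'}-\frac{V_pV_{p'}}{\nu'(q_*)},
\end{equation}
with $V_p=pa_pq_*^{p-1}$. The energies are the known equilibrium ones~\cite{RY,BC}, and $\Gamma^*$ corresponds to $\delta_j=1$. Substitution in Eq.~(\ref{e:Sigma}) gives the usual complexity $\Sigma_*=-\frac12[\ln(1-q_*)+q_*+\beta'^2\nu(q_*)]$.

\begin{theorem}\label{t:eq}
Fix $\varepsilon>0$ and ${\cal K}$, and let $\eta>0$ be small enough. Draw the couplings, and then a configuration $\sigma$ from the Gibbs measure at $\beta'$. With overwhelming probability, the window
\begin{equation}
\big|\,m\cdot\sigma/N-q_*\big|\le\eta,\qquad\big|\,|m|^2/N-q_*\big|\le\eta
\label{e:window}
\end{equation}
contains a local minimum of $F_{\rm TAP}$ at $\beta'$. Moreover, every TAP state $m$ in the window satisfies $|\theta(m)-\theta_*|\le\varepsilon$ and $|\phi_N(\beta,\alpha|m|^2/N,m)-\phi(\beta,\alpha;\theta_*)|\le\varepsilon$ on ${\cal K}$.
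\end{theorem}

This statement is quenched, and is proved in App.~\ref{a:eq}. For $k=2$ it says that the states that carry the Gibbs measure, up to an exponentially small weight, all share the value
\begin{equation}
\Delta_*=\frac{V_{p_1}V_{p_2}}{V_{p_1}+V_{p_2}} .
\end{equation}
Other values can occur with the same $q_*$ and $e^*$. By Theorem~\ref{t:count} they are confined to the interval
\begin{equation}
\Delta/\Delta_*-1-\ln(\Delta/\Delta_*)\le2\Sigma_* .
\end{equation}

\subsection{Comparison with the Franz-Parisi potential}

For equilibrium references, setting $\alpha=u/q_*$ in Eq.~(\ref{e:phi}) gives
\begin{equation}
\phi_{\rm TAP}(u)=\beta\beta'\Big[\nu(u)+\frac{1-q_*}{q_*}\,u\,\nu'(u)\Big]+\cP_\beta\Big(\frac{u^2}{q_*},\,\nu'\Big(\frac{u^2}{q_*}\Big)-\frac{\nu'(u)^2}{\nu'(q_*)}\Big).
\label{e:phiT}
\end{equation}
Now use $\sigma$ itself as the reference, for any $\beta'\le\beta_s$. In the planted ensemble of App.~\ref{a:tools} only the $e_p$ are shifted. One has $e_p\to-\beta'a_p$ and $\Gamma\to{\rm diag}(pa_p)$. Equation~(\ref{e:conc}) then shows that, with overwhelming probability, $\phi_N(\beta,u,\sigma)$ is close to the FP function
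\begin{equation}
\phi_{\rm FP}(u)=\beta\beta'\nu(u)+\cP_\beta\big(u^2,\nu'(u^2)\big).
\label{e:FP}
\end{equation}

We take $u>0$ and abbreviate $Y_\beta$ to $Y$. In the two cases Eq.~(\ref{e:D}) becomes
\begin{equation}
D_F(q)=q-u^2-\nu'(q)Y(q)^2,\qquad
D_T(q)=q-\frac{u^2}{q_*}-\Big[\nu'(q)-\frac{\nu'(u)^2}{\nu'(q_*)}\Big]Y(q)^2 .
\end{equation}
Call their zeros $q_F$ and $q_T$, and put $y=u/[\beta'\nu'(u)]$. Equation~(\ref{e:dP}) and the relation $1/\nu'(q_*)=\beta'Y_*/q_*$ give
\begin{align}
\phi_{\rm FP}'(u)&=\beta u\Big[\frac1y-\frac1{Y(q_F)}\Big],\label{e:dF}\\
\phi_{\rm TAP}'(u)&=\frac{\beta u}{q_*}\Big[\frac1y-\frac1{Y(q_T)}\Big]\big[1-Y(q_T)\,Y_*\,\nu''(u)\big].\label{e:dT}
\end{align}
The field in Eq.~(\ref{e:phiT}) vanishes only at $u=q_*$, where Eq.~(\ref{e:dT}) holds by continuity.

The rest of the analysis is based on a factorisation. With $q=q_F$ and $t=u^2/q$, the equation $D_F(q)=0$ implies
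\begin{equation}
\Big[\frac u{\nu'(u)Y(q)}\Big]^2=B(t)\,K(q,t),\qquad K(q,t)=\frac{\nu'(q)\,\nu'(t)}{\nu'(\sqrt{qt})^2}\ge1 .
\label{e:BK}
\end{equation}
The inequality is Cauchy-Schwarz. In a mixed model it is strict unless $q=t$.

\begin{theorem}\label{t:match}
At every temperature, $\phi_{\rm TAP}'$ and $\phi_{\rm FP}'$ have the same sign on $(0,\sqrt{q_*})$, and $\phi_{\rm FP}'<0$ on $[\sqrt{q_*},1)$. The two functions therefore have the same stationary points, and they take the same values there.
\end{theorem}

\begin{proof}
Since $u^2\le q_Tq_*$, Cauchy-Schwarz gives $\nu''(u)^2\le\nu''(q_T)\nu''(q_*)$. By Eq.~(\ref{e:plefka}) the last factor in Eq.~(\ref{e:dT}) is then at least $1-\sqrt\omega>0$. It remains to compare the signs of $Y(q_F)-y$ and $Y(q_T)-y$.

The equation for $q_*$ yields the identity
\begin{equation}
D_T(q)=D_F(q)+\frac{\nu'(u)^2}{\nu'(q_*)}\big[Y(q)^2-y^2\big].
\end{equation}
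At $q=q_T$ it shows that $Y(q_T)-y$ has the sign of $-D_F(q_T)$, which is that of $q_F-q_T$. If $q_F\ge u^2/q_*$ we may also evaluate it at $q_F$, and $Y(q_F)-y$ has the sign of $D_T(q_F)$, again that of $q_F-q_T$.

If $q_F<u^2/q_*$, then $q_F<q_T$ and $t>q_*$. Hence $B(t)>\beta'^2$, and Eq.~(\ref{e:BK}) gives $Y(q_F)<y$, so the signs agree again. This last argument also covers $u\ge\sqrt{q_*}$.

At a stationary point $q_F=q_T$ and $Y=y$. Equation~(\ref{e:exact}) gives $\phi_{\rm TAP}-\phi_{\rm FP}=\beta u\frac{1-q_*}{q_*}[\beta'\nu'(u)-u/y]=0$.
\end{proof}

\section{Following and losing states}
\label{s:loss}

\subsection{The threshold for the existence of a well}

Equation~(\ref{e:dF}) shows that $\phi_{\rm FP}'<0$ near $u=0$ and near $u=1$. We say that there is a {\it well} if $\phi_{\rm FP}'>0$ somewhere in between. The free energy then has a secondary minimum separated from $u=0$ by a barrier. Otherwise it is monotonic, and the state is lost. By Theorem~\ref{t:match} the same alternative holds for the TAP reference.

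\begin{theorem}\label{t:threshold}
For $\beta'\le\beta_s$ there is a well if and only if $\beta'>\beta_w(\beta)$, where
\begin{equation}
\beta_w(\beta)=\min_{0<q<1}\frac u{\nu'(u)\,Y_\beta(q)},\qquad u=\sqrt{q-\nu'(q)Y_\beta(q)^2}.
\end{equation}
At every temperature $\beta_w(\beta)\ge\beta_d$. Equality holds if and only if $Y_\beta(q_d)=\ell(q_d)$ for a minimiser $q_d$ of $B$.
\end{theorem}

\begin{proof}
By Eq.~(\ref{e:plefka}), $\nu'(q)Y_\beta(q)^2\le\nu'(q)/\nu''(q)\le q/2$. Every $q\in(0,1)$ is thus the zero of $D_F$ for exactly one $u>0$, and the criterion is Eq.~(\ref{e:dF}). The ratio diverges at both ends of the interval, so the minimum is attained.

By Eq.~(\ref{e:BK}) the squared ratio is at least $\min B=\beta_d^2$, with equality only for $q=t=q_d$. Since $t=1-\nu'(q)Y_\beta(q)^2/q$, this is equivalent to $Y_\beta(q_d)=\beta_d(1-q_d)=\ell(q_d)$.
\end{proof}

A reference prepared at $T'\ge T_d$ therefore produces no well at any temperature, in any mixture. The memory reported above $T_d$ in Ref.~\cite{Folena} has no counterpart in the FP potential, whatever the pattern of replica symmetry breaking. On heating, $Y_\beta(q_d)\le\beta(1-q_d)$ gives $\beta_w(\beta)>\beta_d$ for all $\beta<\beta_d$. In the pure model $K\equiv1$, and the condition $q=t$ is absent. This is why threshold states can be followed there.

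\subsection{Two behaviours on cooling}

What happens for $\beta>\beta_d$ is decided by the curvature of $\ell$. We denote by
\begin{equation}
\lambda=\frac{(1-q_d)\,\nu'''(q_d)}{2\nu''(q_d)}
\end{equation}
the mode-coupling exponent parameter.

\begin{theorem}\label{t:fate}
Let $q_d$ be a minimiser of $B$.
\begin{enumerate}
\item[(i)] If $\ell''>0$ on $(0,1]$, then $q_d$ is unique, $\lambda<1$, and $\inf_{\beta\ge\beta_1}\beta_w(\beta)>\beta_d$ for every $\beta_1>\beta_d$.
\item[(ii)] If $\ell''\le0$ on $[q_d,1]$, then $\beta_w(\beta)=\beta_d$ for all $\beta\ge\beta_d$. There are finite mixtures, with all $p\ge3$, that satisfy this hypothesis.
\item[(iii)] Suppose only that $q_d$ is unique and $\lambda<1$. If $\ell''(q_d)<0$, then $\beta_w=\beta_d$ on some interval $[\beta_d,\beta_d+\eta]$. If $\ell''(q_d)>0$, then as $\beta\downarrow\beta_d$
\begin{equation}
\frac{\beta_w(\beta)}{\beta_d}-1\sim A\Big(\frac\beta{\beta_d}-1\Big)^4,\qquad
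A=\frac1{288\,\lambda\,q_d}\Big[\frac{\ell''(q_d)}{\ell(q_d)}\Big]^2\Big(\frac{1-q_d}{1-\lambda}\Big)^4 .
\label{e:quartic}
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in App.~\ref{a:fate}. In case (i), let $T_c(T')$ be the infimum of the temperatures at which a well exists. Parts (i) and (iii) show that $T_c>0$ for $T'$ close enough to $T_d$, and that
\begin{equation}
\frac{T_d}{T_c}-1\sim A^{-1/4}\Big(\frac{T_d}{T'}-1\Big)^{1/4}\qquad\text{as }T'\uparrow T_d .
\end{equation}

Case (i) contains, for arbitrary weights, all two-term models with
\begin{equation}
(p_1+p_2-5)^2<6(p_1-2)(p_2-2).
\end{equation}
Indeed, $\ell''$ has the sign of $3\nu'''^2-2\nu''\nu''''$. In terms of $X=t\nu'''/\nu''$ this is the sign of $3X^2-2(p_1+p_2-5)X+2(p_1-2)(p_2-2)$. The models $3+4,\dots,3+7$ are included, so the loss of states seen in Ref.~\cite{Sun} is a theorem for all of them.

In case (ii) the conclusion is the opposite: for every $T'\in[T_s,T_d)$ there is a well at every $T\le T_d$. The proof shows the mechanism. The slice at $q_d$ breaks replica symmetry continuously, starting from its lowest overlap, and this keeps $Y_\beta(q_d)$ at its marginal value. One-step breaking pushes $Y_\beta(q_d)$ strictly below that value, and the state is lost.

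\section{Conclusions and outlook}
\label{s:concl}

We have computed the free energy at fixed overlap with a TAP state to all orders in $\beta$. The reference enters through its energies and the Gram matrix of its transverse gradients. This matrix is self-averaging over equilibrium states, and for them the constrained free energy has the same wells and barriers as the FP potential. The factorisation~(\ref{e:BK}) excludes wells for $T'\ge T_d$. Just below $T_d$, the curvature of $(\nu'')^{-1/2}$ separates mixtures that lose their states on cooling from mixtures that keep them.

Three limitations should be stated. For $\theta\ne\theta_*$, Theorem~\ref{t:count} is an annealed statement. It bounds the number of states of a typical sample from above, but we have not proved that atypical values of $\Delta$ are actually realised. Equilibrium references have been treated only for $T'\ge T_s$. Finally, all our results are static. They do not say where the Langevin dynamics goes once the well has disappeared.

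\appendix

\section{Standard tools}
\label{a:tools}

{\it Derivatives.} For each $L'$ there is $L$ such that, with probability at least $1-e^{-L'N}$, one has $\|\nabla^jH_p\|\le LN^{1-j/2}$ for $j=0,1,2$ throughout the ball $|s|^2\le N$. This is the usual bound on the norm of a Gaussian tensor (see e.g.\ Ref.~\cite{BSZ}), and it applies equally to the $H_{p,j}$. On this event $\phi_N$ is Lipschitz in $(\beta,\alpha)$ on ${\cal K}$, uniformly in $N$.

{\it Free energy of a slice.} Equations~(\ref{e:CS}) and~(\ref{e:G}) are the Crisanti-Sommers formula with a field and its optimality condition~\cite{Tal,Chen,JT}, after mapping $[r,1]$ linearly onto $[0,1]$. The convergence is uniform on compact sets of parameters, because the mean free energies are equicontinuous by Gaussian interpolation.

Given $e$ and $g$, $\phi_N$ is a Lipschitz function of the remaining standard Gaussian variables, with constant at most $\beta\sqrt{\nu(1)/N}$. Gaussian concentration at the points of a fine net of ${\cal K}$, together with the bound on the derivatives, gives Eq.~(\ref{e:conc}).

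The functional in Eq.~(\ref{e:CS}) is strongly convex in $\hat x$ for the $L^2$ norm, and $\hat x$ is $1$-Lipschitz. Hence the optimal $\hat x$ depends continuously on $(\beta,r,h)$ in the uniform norm.

{\it Ground state of a slice.} Chen and Sen~\cite[Prop.~1]{ChenSen} proved that a spherical model with covariance $\xi$ and field $h$ has ground state energy density $-\sqrt{\xi'(1)+h^2}$ when $\xi''(1)\le\xi'(1)+h^2$. For fixed $\sigma$ with $|\sigma|^2=N$, this gives
\begin{equation}
\frac1N\min\{H(m):|m|^2=Nq,\ m\cdot\sigma=Nu\}\to-\sqrt{(q-u^2)\nu'(q)}
\label{e:GS}
\end{equation}
whenever $(q-u^2)\nu''(q)<\nu'(q)$, again with Gaussian concentration.

{\it Planting.} Let $X$ be a centred isotropic Gaussian polynomial on a sphere, with variance at most $CN$. Put $Z=\langle e^X\rangle$, $\psi=N^{-1}\ln(Z/\E Z)$ and $d\QQ=(Z/\E Z)\,d\PP$. Drawing the disorder from $\QQ$ and then $\sigma$ from the Gibbs measure is the same as drawing $\sigma$ uniformly and adding ${\rm Cov}(X(\cdot),X(\sigma))$ to $X$. By isotropy, $\psi$ has Gaussian concentration under $\QQ$ as well as under $\PP$.

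Suppose that $\E\psi\to0$. For every $\delta>0$ and large $N$,
\begin{equation}
\QQ(|\psi|\le\delta)\ge e^{-\delta N}\,\PP(|\psi|\le\delta)\ge e^{-\delta N}/2 .
\end{equation}
Concentration then forces $\E_\QQ\psi\to0$. For any event $E$, which may involve $\sigma$,
\begin{equation}
\QQ(E)\le e^{\delta N}\PP(E)+\QQ(\psi>\delta),\qquad\PP(E)\le e^{\delta N}\QQ(E)+\PP(\psi<-\delta).
\label{e:plant}
\end{equation}
Thus $\PP$ and $\QQ$ have the same exponentially unlikely events. The hypothesis holds for $X=-\beta'H$ when $\beta'\le\beta_s$, by Eq.~(\ref{e:G}) with $r=h=0$ and $x\equiv1$.

\section{Counting the TAP states}
\label{a:count}

We prove Theorem~\ref{t:count} with the Kac-Rice formula, following Refs.~\cite{ABA,BSZ}. For a weight $X(m)\ge0$,
\begin{equation}
\E\sum_{m\ {\rm TAP}}X(m)=\int dm\;\rho_m(0)\,\E\big[\,|\det\nabla^2F_{\rm TAP}(m)|\,X(m)\,\big|\,\nabla F_{\rm TAP}(m)=0\big],
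\label{e:KR}
\end{equation}
where $\rho_m$ is the density of the gradient. The conditioning reads $\sum_pg_p=0$ and $\sum_ppe_p=-q\mu$. It does not affect the $H_{p,j}$.

To exponential accuracy, the sphere $|m|^2=Nq$ has area $(2\pi eq)^{N/2}$, and the density of $\sum_pg_p$ at the origin is $(2\pi\nu'(q))^{-N/2}$. The energies contribute $\exp[-N\sum_pe_p^2/(2a_pq^p)]$. Given $\sum_pg_p=0$, the vectors $g_p/\sqrt{V_p}$ are an isometric image of $k-1$ independent standard Gaussian vectors. The $\delta_j$ are therefore the eigenvalues of a Wishart matrix of fixed size, whose density gives the last term of Eq.~(\ref{e:Sigma}).

The Hessian consists of a transverse block $M$, a border $b=\sum_p(p-1)g_p/|m|$ and a radial entry $a$ that depends only on $(q,e)$. Both $a$ and $|b|$ are bounded on $\Theta$. The block $M$ is $\mu$ plus a GOE matrix with spectral radius $2\sqrt{\nu''(q)}\le\mu$, independent of $(e,g)$. For $\zeta>0$, in terms of its eigenvalues $\kappa_i$,
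\begin{equation}
|\det\nabla^2F_{\rm TAP}|\le\big(|a|+|b|^2/\zeta\big)\prod_i\max(|\kappa_i|,\zeta).
\end{equation}
Lipschitz linear statistics of the GOE concentrate at speed $N^2$~\cite{AGZ}. The semicircle average of $\ln|\kappa|$ is $\Omega=-\ln\bar Y+\nu''(q)\bar Y^2/2$. Letting $\zeta\to0$ after $N\to\infty$ and using Cauchy-Schwarz, we obtain for any $X\ge0$ with conditional second moment at most $e^{CN}$
\begin{equation}
\E\big[|\det\nabla^2F_{\rm TAP}|\,X\,\big|\,e,g\big]\le e^{N\Omega+o(N)}\,\E[X|e,g]+\text{a superexponentially small term}.
\label{e:det}
\end{equation}
The choice $X=1$ gives the first bound of the theorem. The indicator of the event in Eq.~(\ref{e:conc}) gives the second.

For the lower bound write the determinant as $(a-b^TM^{-1}b)\det M$. Except for finitely many $q$, one has $\mu>2\sqrt{\nu''(q)}$. Then $N^{-1}\ln\det M\to\Omega$ and $b^TM^{-1}b\to|b|^2\bar Y$ in probability. Since $|b|^2$ is a non-constant linear function of $\Gamma$, the condition $a\ne|b|^2\bar Y$ holds on a dense open set of parameters. Restricting Eq.~(\ref{e:KR}) to a small neighbourhood of such a point, chosen close to a maximiser of $\Sigma$, completes the proof.

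\section{Proof of Theorem~\ref{t:eq}}
\label{a:eq}

By Eq.~(\ref{e:plant}) we may work in the planted ensemble $\QQ$. There $H(m)=H_0(m)-N\beta'\nu(m\cdot\sigma/N)$, with $H_0$ a copy of $H$ independent of $\sigma$.

{\it Existence.} The condition in Eq.~(\ref{e:GS}) holds near $u=q=q_*$, where it reduces to $\omega<1$. The maximum of $-\beta'F_{\rm TAP}/N$ at fixed $(u,q)$ therefore converges to
\begin{equation}
\Psi(u,q)=\beta'^2\nu(u)+\beta'\sqrt{(q-u^2)\nu'(q)}+f^0_{\beta'}(q).
\end{equation}
By concentration and the bound on the derivatives, the convergence is uniform near that point, with overwhelming probability. Writing $y=\sqrt{(q-u^2)/\nu'(q)}$ and $Y=\beta'(1-q)$,
\begin{equation}
\partial_u\Psi=\beta'\Big[\beta'\nu'(u)-\frac uy\Big],\qquad
\partial_q\Psi=\frac{\beta'}2(Y-y)\Big[\frac1{yY}-\nu''(q)\Big].
\end{equation}
Both vanish at $(q_*,q_*)$, where $y=Y=Y_*$. The Hessian there is
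\begin{equation}
-\frac{1-\omega}{(1-q_*)^2}\begin{pmatrix}1&-\frac12\\[2pt]-\frac12&\frac{2q_*+1-\omega}{4q_*}\end{pmatrix},
\end{equation}
which is negative definite. For small $\eta$ the minimum of $F_{\rm TAP}$ over the window~(\ref{e:window}) is thus attained in its interior.

{\it Properties.} Fix a small $\varepsilon'$. A TAP state is bad of the first kind if $|\theta(m)-\theta_*|>\varepsilon'$. It is bad of the second kind if $\sup_{\cal K}|\phi_N-\phi(\cdot\,;\theta(m))|>\varepsilon/2$. Since $\phi$ is continuous in $\theta$, it suffices to exclude both kinds from the window.

We restrict to the event on which the derivatives are bounded, so that $\theta(m)$ is bounded. The $\QQ$-probability of finding a bad state in the window is at most
\begin{equation}
e^{-N\beta'^2\nu(1)/2}\;\E\sum_{m\ {\rm bad}}\big\langle e^{-\beta'H(\sigma)}\,{\bf 1}_{\rm window}\big\rangle_\sigma .
\label{e:badsum}
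\end{equation}
Let $q=|m|^2/N$. By the Lipschitz bound, each term of the sum is at most $\exp\{N[\phi_N(\beta',q,m)+C\eta+o(1)]\}$. This is the slice $\alpha=1$, on which the field vanishes. Hence
\begin{equation}
e^{N\phi_N(\beta',q,m)}=\exp\Big\{N\Big[-\beta'\sum_pe_p+f^0_{\beta'}(q)\Big]\Big\}\,\frac{Z_2}{\E Z_2},
\end{equation}
where $Z_2$ is the partition function of the last term in Eq.~(\ref{e:split}).

We apply Eqs.~(\ref{e:KR}) and~(\ref{e:det}). States with parameters $\theta$ contribute to Eq.~(\ref{e:badsum}) at most $e^{N[S(\theta)+C\eta+o(1)]}$ times the conditional probability of being bad under the tilt $Z_2/\E Z_2$. Here
\begin{equation}
S(\theta)=\Sigma(\theta)-\beta'\sum_pe_p+f^0_{\beta'}(q)-\frac{\beta'^2\nu(1)}2 .
\end{equation}

At $q=q_*$, $S$ is maximal in $\Gamma$ only at $\Gamma^*$. It is a strictly concave quadratic function of $e$. Its maximum on the hyperplane $\sum_ppe_p=-q_*\mu$ is the point at which $\beta'+e_p/(a_pq_*^p)$ is proportional to $p$. The vector $e^*$ has this property and lies on the hyperplane. Moreover
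\begin{equation}
S(\theta_*)=\tfrac12\big[\beta'^2(1-q_*)\nu'(q_*)-q_*\big]=0 .
\end{equation}
By upper semicontinuity, the first kind contributes at most $e^{-cN}$ once $\eta$ is small.

For the second kind consider $\gamma_{\beta'}(t)=\beta'^2\nu'(t)-t/(1-t)$. This function vanishes at $q_*$ with negative slope, because $\omega<1$, and is negative on $(q_*,1)$. For $q$ near $q_*$, the choice $x\equiv1$ thus gives $G_q'(t)=\gamma_{\beta'}(t)-\gamma_{\beta'}(q)<0$ for all $t>q$. The slice is replica symmetric, so $Z_2$ satisfies the hypothesis of Eq.~(\ref{e:plant}), uniformly in $q$.

The event in Eq.~(\ref{e:conc}) therefore has tilted probability at most $e^{-c'N}$, with $c'$ independent of $\eta$. On the window, $\sup S\to0$ as $\eta\to0$. The second kind is then exponentially unlikely as well.

\section{Proof of Theorem~\ref{t:fate}}
\label{a:fate}

Put $z(t)=\beta\hat x_q(t)$. This function is concave and non-increasing, $z(q)=Y_\beta(q)$, and
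\begin{equation}
G_q''=\beta^2(\ell^{-2}-z^{-2}).
\end{equation}
We write $\gamma_\beta(t)=\beta^2\nu'(t)-t/(1-t)$ and note that $\ell'(q_d)=-\lambda\beta_d$. It is known that convexity of $\ell$ allows at most one step of symmetry breaking, while concavity produces a continuous solution~\cite{Tal,CP,CL}. We need a quantitative version of these facts.

\subsection{Concave case}

Assume $\ell''\le0$ on $[q_d,1]$ and $\beta>\beta_d$. The concave function $\ell(t)-\beta(1-t)$ is negative at $q_d$ and positive at $1$. It has a single zero $\hat q$, with positive slope, and is positive afterwards. Take $z=\ell$ on $[q_d,\hat q]$ and $z=\beta(1-t)$ on $[\hat q,1]$.

Then $x=-z'/\beta$ is a distribution function. The corresponding $G$ vanishes on $[q_d,\hat q]$ and is non-positive afterwards. So $x$ is the minimiser and $Y_\beta(q_d)=\ell(q_d)$. At $\beta=\beta_d$ the same holds with $x\equiv1$, since $\gamma_{\beta_d}\le0=\gamma_{\beta_d}(q_d)$. Theorem~\ref{t:threshold} gives the first part of (ii).

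The construction also proves the first part of (iii). For $\beta$ close to $\beta_d$, take for $\hat q$ the maximiser of $\gamma_\beta$ on $[q_d,1)$. Because $q_d$ is unique and $\lambda<1$, this maximum is non-degenerate and close to $q_d$. The function $\ell$ is concave on $[q_d,\hat q]$, and $G'(t)=\gamma_\beta(t)-\gamma_\beta(\hat q)\le0$ for $t\ge\hat q$.

For the example in (ii), start from $\nu'(t)=t^2(1-t)^{-3/4}$. The only minimiser of $B$ is $4/5$. With ${\cal L}=\ln\nu''=\ln[t(2-5t/4)(1-t)^{-7/4}]$ and $s=1-t$,
\begin{equation}
s{\cal L}'=\frac74+\frac st-\frac{5s}{8-5t},\qquad
s^2{\cal L}''=\frac74-\Big(\frac st\Big)^2-\Big(\frac{5s}{8-5t}\Big)^2 .
\end{equation}
On $[4/5,1)$ one has $s/t\le5s/(8-5t)\le1/4$. Hence $(s{\cal L}')^2\le49/16<13/4\le2s^2{\cal L}''$. It follows that $\ell''=\ell({\cal L}'^2-2{\cal L}'')/4$ is negative on $[4/5-\eta,1)$ for some $\eta>0$.

Now replace $\nu'$ by $t^2(1-\kappa t)^{-3/4}$ with $\kappa<1$, which is a rescaling of the same function. As $\kappa\uparrow1$, $1/B$ converges uniformly, so its maximisers tend to $4/5$. For $\kappa$ near $1$ we thus have $\ell''<0$ on a closed interval that ends at $1$ and contains them in its interior. Truncating the Taylor series at high order preserves both facts and gives the required polynomial.

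\subsection{Convex case: the one-step slice}

Let $q$ be close to $q_d$. Suppose that the support of $dx_q$ lies in a fixed compact interval on which $\ell''>0$. There $z-\ell$ is strictly concave, so $G_q''$ has at most two zeros. By Rolle's theorem it has two zeros between any two points of the support. The support is therefore $\{q\}$ or $\{q,\hat q\}$. By Eq.~(\ref{e:plefka}), the first option is excluded if $\beta(1-q)>\ell(q)$.

In the second case put $L=\hat q-q$. The function $z$ is affine on $[q,\hat q]$, satisfies $z(\hat q)=\beta(1-\hat q)$, and meets $\ell$ at two interior points $t_1<t_2$. The interpolation formula gives
\begin{equation}
\ell(t)-z(t)=\tfrac12\ell''(\zeta_t)\,(t-t_1)(t-t_2),\qquad\zeta_t\in[q,\hat q].
\label{e:interp}
\end{equation}
Since $G_q$ and $G_q'$ vanish at both ends, $G_q''$ is orthogonal to affine functions on $[q,\hat q]$. So $(t-t_1)(t-t_2)$ is the second orthogonal polynomial for the weight $\rho=\ell''(\zeta_t)(\ell+z)/(\ell z)^2$.

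This weight is bounded above and below, uniformly in $\beta$. Indeed $z\le\ell(q)$, while $\int G_q''=0$ gives $1/[z(q)z(\hat q)]=[\nu'(\hat q)-\nu'(q)]/L\le\nu''(1)$. Orthogonality to $t-t_2$ yields
\begin{equation}
t_1-q=\frac{\int(t-q)(t-t_2)^2\rho}{\int(t-t_2)^2\rho}\ge cL .
\end{equation}
Define $\Lambda=1-\nu''(q)Y_\beta(q)^2$. Evaluating Eq.~(\ref{e:interp}) at the two ends,
\begin{equation}
cL^2\le\Lambda\le CL^2,\qquad0\le\ell(\hat q)-\beta(1-\hat q)\le CL^2 .
\label{e:gap}
\end{equation}
As $L\to0$ the weight becomes constant, and the $t_i$ approach the Gauss-Legendre nodes $q+L(\frac12\pm\frac1{2\sqrt3})$. Then $(t_1-q)(t_2-q)\sim L^2/6$, and
\begin{equation}
\Lambda\sim\frac{\ell''(q)}{6\,\ell(q)}\,L^2 .
\label{e:gap2}
\end{equation}

\subsection{Loss at all low temperatures}

By Theorem~\ref{t:threshold} and Eq.~(\ref{e:BK}), $\beta_w^2$ is the minimum over $q$ of $B(t)K(q,t)$, where $t$ is fixed by
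\begin{equation}
\Lambda=1-(1-t)\,m(q),\qquad m(q)=q\nu''(q)/\nu'(q).
\label{e:Lam}
\end{equation}
The function $K$ extends continuously to $q=0$ with a value larger than one, and $B$ diverges at $t=0$ and $t=1$. If $q_d$ is unique, $BK\to\beta_d^2$ therefore forces $(q,t)\to(q_d,q_d)$, and hence $\Lambda\to0$.

Assume now $\ell''>0$ on $(0,1]$. The derivative $\gamma_{\beta_d}'$ has the sign of the strictly concave function $\beta_d(1-t)-\ell(t)$. It vanishes at $q_d$ and, by Rolle's theorem, at a point of $(0,q_d)$. It has no other zero, and both zeros are simple. Thus $q_d$ is unique and $\lambda<1$.

Suppose that $\beta_w\to\beta_d$ along a sequence of values $\beta\ge\beta_1>\beta_d$. The optimal $q$ tends to $q_d$ and $\Lambda\to0$. Eventually $\beta(1-q)>\ell(q)$, so Eq.~(\ref{e:gap}) applies and gives $\hat q\to q_d$. But then $\beta_1(1-q_d)\le\ell(q_d)=\beta_d(1-q_d)$, a contradiction. This proves (i).

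\subsection{The quartic law}

Assume that $q_d$ is unique, $\lambda<1$ and $\ell''(q_d)>0$. Put $\epsilon=\beta/\beta_d-1\downarrow0$. As $(\beta,q)\to(\beta_d,q_d)$, $G_q'$ converges locally uniformly to $\gamma_{\beta_d}$, which is negative on $(q_d,1)$. Near $t=1$ it is uniformly negative, because $\hat x(t)\le1-t$. The support of $dx_q$ thus shrinks to $q_d$, and the analysis of the one-step slice applies.

For $|q-q_d|\le\epsilon^{3/2}$ one has $\beta(1-q)>\ell(q)$. Expanding the second relation in Eq.~(\ref{e:gap}) around $q_d$ gives $L\sim\epsilon(1-q_d)/(1-\lambda)$. Uniformly in this range, Eq.~(\ref{e:gap2}) becomes
\begin{equation}
\Lambda\sim\frac{\ell''(q_d)}{6\,\ell(q_d)}\Big(\frac{1-q_d}{1-\lambda}\Big)^2\epsilon^2 .
\label{e:Leps}
\end{equation}

Next we expand $BK$. One has $m(q_d)=1/(1-q_d)$ and $m'(q_d)=(2\lambda-1)/(1-q_d)^2$. The quantity $qm'(q)$ is the variance of $p$ under the weights $pa_pq^{p-1}$, so $\lambda>1/2$ in a mixed model. Use $(\ln B)'=[1/(1-t)-m(t)]/t$ and $d^2\ln\nu'/d(\ln q)^2=qm'$. With $X=t-q_d$ and $Z=q-t$, we find to leading order
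\begin{align}
\ln\frac{BK}{\beta_d^2}&\simeq\frac{(1-\lambda)X^2+\frac14(2\lambda-1)Z^2}{q_d(1-q_d)^2},\label{e:quad}\\
(1-q_d)\,\Lambda&\simeq2(1-\lambda)X-(2\lambda-1)Z .\label{e:lin}
\end{align}
The second line is the linearisation of Eq.~(\ref{e:Lam}), and the form~(\ref{e:quad}) is positive definite.

The trial value $q=q_d$ gives $\ln(\beta_w^2/\beta_d^2)=O(\epsilon^4)$. The optimal $q$ is therefore within $O(\epsilon^2)$ of $q_d$, where Eq.~(\ref{e:Leps}) holds. In this range $q-q_d=X+Z$ is free and $\Lambda$ is fixed to leading order. The minimum of Eq.~(\ref{e:quad}) under the constraint~(\ref{e:lin}) is
\begin{equation}
\frac{\Lambda^2}{q_d\,[4(1-\lambda)+4(2\lambda-1)]}=\frac{\Lambda^2}{4\lambda q_d}.
\end{equation}
Hence $\beta_w/\beta_d-1\sim\Lambda^2/(8\lambda q_d)$. Together with Eq.~(\ref{e:Leps}), this is Eq.~(\ref{e:quartic}).

\end{document}
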